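\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Local trace formulae in Toeplitz quantization\\ by a residue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Paoletti's local trace formula gives the scaling asymptotics, near the fixed
locus at a period, of the smoothed unitary group generated by a holomorphic
Hamiltonian flow on a polarized projective manifold. We give a short proof.
It starts from the description of the Szeg\H{o} kernel as a pole plus a
logarithm, and consists of integration by parts in time, Taylor's formula and
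one residue. Stationary phase is not used. The remainder is uniform on a fixed
neighborhood of the fixed locus, so that a single formula yields the
expansion, the concentration estimate and the parity of the coefficients.
\end{abstract}

\section{Introduction}

The wave trace of a positive elliptic operator is singular only at the periods
of the classical flow, and has an asymptotic expansion at each clean period
\cite{c}, \cite{dg}. Boutet de Monvel and Guillemin carried this over to
Toeplitz operators \cite{bg}. For the operators that generate symmetries of a
positive line bundle, Paoletti \cite{p} obtained a pointwise refinement, in the
form of scaling asymptotics along the fixed locus of the flow. We give here a
new and much shorter proof of his theorem.

The argument in \cite{p} writes the unitary group as a Fourier integral
operator and composes it with the oscillatory integral for the Szeg\H{o}
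kernel. It then localizes by shrinking cut-offs and applies stationary phase
twice; the leading coefficient and the parity of the lower terms need further
arguments. The generalizations \cite{p2}, \cite{pc} and the semiclassical
analogue \cite{pg} belong, like \cite{p}, to the approach of \cite{z},
\cite{bsz}, \cite{sz}, which rests on stationary phase with a complex phase.
On Sasakian manifolds one can trade stationary phase for a normal form of the
Szeg\H{o} kernel, with phase affine in the Reeb variable and amplitude
independent of it; see \cite{chh}, \cite{ps}, where this is applied to
semiclassical spectral cut-offs.

We need neither stationary phase nor a normal form. Our analytic input is the
theorem of Boutet de Monvel and Sj\"ostrand \cite{bs}, on which all these
works rely, and we use it only off the diagonal. There it says that the
Szeg\H{o} kernel is a pole plus a logarithm. Along the flow this becomes a
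function of one real variable, whose Fourier transform is to be found.
Integration by parts disposes of the logarithm, Taylor's formula reduces the
pole to a rational function plus a bounded one, and the rational function
contributes a residue. Reading asymptotics off poles and logarithms is the
classical method of Darboux. For the structure circle action, it has been
applied to expansions of Fefferman's type \cite{f} by Engli\v{s} \cite{e} and
by Lu and Tian \cite{lt}. Counting time with weight two, as we do below, is the
usual grading on the Heisenberg group \cite{fs}.

We keep the setting of \cite{p}. Let $M$ be a complex projective manifold of
dimension $\dd\ge 1$, and $(A,h)$ a Hermitian holomorphic line bundle on it
with curvature $-2i\omega$, where $\omega$ is K\"ahler. Let $\pi:X\to M$ be the
unit circle bundle of $A^*$, with connection form $\alpha$ and with
$\partial_\theta$ generating the circle action. We use the volume forms
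$dV_M=\omega^{\dd}/\dd!$ and $d\mu_X=(\alpha/2\pi)\wedge\pi^*dV_M$, and the
metric on $X$ that is the sum of $\alpha^2$ and the pull-back of the K\"ahler
metric. The Szeg\H{o} projector $\Pi$ is the orthogonal projector of $L^2(X)$
onto the Hardy space $H(X)$. Operators and their kernels are denoted by the
same letter.

A real function $f\in\mathcal{C}^\infty(M)$ has a Hamiltonian vector field
$\upsilon_f$ with respect to $2\omega$, with flow $\phi^M_\tau$. Let
$\upsilon_f^\sharp$ be its horizontal lift. The vector field
$\widetilde{\upsilon}_f=\upsilon_f^\sharp-f\,\partial_\theta$ generates a flow
$\phi^X_\tau$ that covers $\phi^M_\tau$, preserves $\alpha$ and commutes with
the circle action.

\begin{defn}
The function $f$ is \textit{compatible} if the flow $\phi^M$ is holomorphic.
A \textit{period} is a number $\tau$ for which
$X_\tau:=\mathrm{Fix}(\phi^X_\tau)$ is not empty. The periods form a closed set
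$\mathrm{Per}_X(f)\subseteq\mathbb{R}$.
\end{defn}

Let $f$ be compatible and positive. Then $\phi^M$ and $\phi^X$ are flows of
isometries, and $i\widetilde{\upsilon}_f$ acts on $H(X)$ as a Hermitian
operator, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Put
$U_H(\tau)=(\phi^X_{-\tau})^*\circ\Pi$. Given
$\chi\in\mathcal{C}_0^\infty(\mathbb{R})$, the object of study is the kernel of
$$
S_\lambda=S_{\chi\,e^{-i\lambda(\cdot)}}
:=\int_{-\infty}^{+\infty}e^{-i\lambda\tau}\,\chi(\tau)\,U_H(\tau)\,d\tau .
$$
Its trace is the Fourier transform of $\chi(\tau)\sum_je^{i\lambda_j\tau}$.

Fix a period $\tau_0$. For $x_0\in X_{\tau_0}$ and $m_0=\pi(x_0)$, set
$$
L=d_{m_0}\phi^M_{-\tau_0},\qquad N_{m_0}=\ker(L-I)^\perp\subseteq T_{m_0}M .
$$
The map $L$ is unitary, and $N_{m_0}$ is the normal space to
$\mathrm{Fix}(\phi^M_{\tau_0})$. We write $x_0+(\theta,\bv)$ for the point with
Heisenberg coordinates $(\theta,\bv)$ centered at $x_0$ (see \S 2), where
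$\bv\in\mathbb{C}^{\dd}\cong T_{m_0}M$, and we abbreviate $x_0+(0,\bv)$ to
$x_0+\bv$. The charts are taken from finitely many smooth families,
parametrized by compact sets whose interiors cover $X_{\tau_0}$. Finally,
following \cite{sz}, let
$$
\psi_2(\bu,\bv)=i\,\Im(\bu\cdot\overline{\bv})-\tfrac12\|\bu-\bv\|^2
=\bu\cdot\overline{\bv}-\tfrac12\left(\|\bu\|^2+\|\bv\|^2\right).
$$

\begin{thm}
\label{thm:main}
Let $f$ be positive and compatible. Then $\sum_je^{i\lambda_j\tau}$ is a
tempered distribution, smooth outside $\mathrm{Per}_X(f)$. Suppose that
$\tau_0$ is the only period in $(\tau_0-\epsilon,\tau_0+\epsilon)$, and let
$\chi\in\mathcal{C}^\infty_0\big((\tau_0-\epsilon,\tau_0+\epsilon)\big)$.
\begin{enumerate}
\item As $\lambda\to-\infty$, $S_\lambda(x,y)=O(|\lambda|^{-\infty})$ uniformly
on $X\times X$.
\item Let $C,\eta>0$. As $\lambda\to+\infty$,
$S_\lambda(x,x)=O(\lambda^{-\infty})$ uniformly for
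$\mathrm{dist}_X(x,X_{\tau_0})\ge C\lambda^{\eta-1/2}$.
\item There are $\delta>0$ and polynomials $G_j(x_0,\bu)$ in the real
coordinates of $\bu$, smooth in $x_0$ and with $G_0=\chi(\tau_0)$, such that
for every $J\ge0$
\begin{align}
\label{eqn:main}
&S_\lambda\left(x_0+\frac{\bu}{\sqrt\lambda},\,x_0+\frac{\bu}{\sqrt\lambda}\right)\\
&\quad=\frac{2\pi\,e^{-i\lambda\tau_0}}{f(m_0)^{\dd+1}}
\left(\frac{\lambda}{\pi}\right)^{\dd}e^{\psi_2(L\bu,\bu)/f(m_0)}
\sum_{j=0}^{J}\lambda^{-j/2}G_j(x_0,\bu)
+O\left(\lambda^{\dd-(J+1)/2}\right),\nonumber
\end{align}
uniformly for $\lambda\ge1$, $x_0\in X_{\tau_0}$ and $\bu\in N_{m_0}$ with
$\|\bu\|\le\delta\sqrt\lambda$.
\item $G_j(x_0,-\bu)=(-1)^jG_j(x_0,\bu)$. Hence the terms of (\ref{eqn:main})
with integer powers of $\lambda$ form the expansion of the even part in $\bu$
of the left hand side, and the other terms form that of the odd part.
\end{enumerate}
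\end{thm}

Integration gives the global trace formula, as in \cite{p}. Let $M_l$ be the
connected components of $\pi(X_{\tau_0})$ and $\dd_l$ their complex dimensions.
Let $c_l$ be the determinant of $I-L$ on the normal space at a point of $M_l$.
It does not depend on the point, because the differential of an isometry is
parallel along its fixed locus.

\begin{cor}
\label{cor:global}
In the situation of Theorem \ref{thm:main}, $\mathrm{trace}(S_\lambda)$
decreases rapidly as $\lambda\to-\infty$. As $\lambda\to+\infty$, for certain
constants $b_{lj}$,
$$
\mathrm{trace}(S_\lambda)\sim2\pi\,e^{-i\lambda\tau_0}\sum_l\frac{1}{c_l}
\left(\frac{\lambda}{\pi}\right)^{\dd_l}
\left[\chi(\tau_0)\int_{M_l}\frac{dV_{M_l}}{f^{\dd_l+1}}
+\sum_{j\ge1}b_{lj}\,\lambda^{-j}\right].
$$
\end{cor}

Theorem 1.1 of \cite{p} is the case $\eta=1/9$, $\|\bu\|\le C\lambda^{1/9}$ of
the statement above. Its remainder estimate, spelled out in the proof given
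there, is $\lambda^{\dd}\,O(\lambda^{-(aJ+b)})$ with some $a>0$; we obtain
$a=b=1/2$. Its hypothesis that the fixed locus be clean holds automatically for
an isometry. In \cite{p} the factor $\chi(\tau_0)$ stands in front of the sum,
which for $\chi(\tau_0)\ne0$ amounts to dividing the $G_j$ by it. We leave it
inside, as in \cite{pc}, since the lower terms involve derivatives of $\chi$
and need not vanish when $\chi(\tau_0)=0$.

\section{Preliminaries.}

The Hardy space is the orthogonal sum of the finite dimensional spaces
$H_k(X)\cong H^0(M,A^{\otimes k})$, $k\ge0$, on which $\partial_\theta=ik$. The
kernels of the corresponding projectors satisfy $\Pi_k(x,x)\le C(1+k)^{\dd}$
\cite[Theorem 1]{z}. Since $i\widetilde{\upsilon}_f$ preserves each $H_k(X)$,
there is an orthonormal basis of $H(X)$ made of eigenfunctions
$e_j\in H_{k_j}(X)$, and $U_H(\tau)e_j=e^{i\lambda_j\tau}e_j$.

We recall the standard lower bound for $\lambda_j$. If $Z$ is a horizontal
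vector of type $(1,0)$, then $\overline{Z}e_j=0$, so
$Z|e_j|^2=\overline{e_j}\,Ze_j$. At a maximum point of $|e_j|$, all horizontal
derivatives of $e_j$ therefore vanish, and there
$\lambda_je_j=-if\,\partial_\theta e_j=k_jf\,e_j$. Thus
\begin{equation}
\label{eqn:lower}
\lambda_j\ge k_j\min f .
\end{equation}
It follows that $\sum_je^{i\lambda_j\tau}$ is tempered and that, with
$\widehat\chi(\xi)=\int e^{-i\xi\tau}\chi(\tau)\,d\tau$, the series
\begin{equation}
\label{eqn:spectral}
S_\lambda(x,y)=\sum_j\widehat\chi(\lambda-\lambda_j)\,e_j(x)\,\overline{e_j(y)}
\end{equation}
converges uniformly. In particular the kernel $S_\lambda$ is continuous.

Next we state the result on the Szeg\H{o} kernel. Let $\sigma$ be a local
holomorphic frame of $A^*$, put $a=|\sigma|^2$, and let $a(z,z')$ be an almost
analytic extension of $a$, chosen compatibly with changes of frame. This means
that $a(z,z)=a(z)$, and that $\overline{\partial}_za$ and $\partial_{z'}a$
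vanish to infinite order at $z=z'$. For $x=e^{i\theta}\sigma(z)/|\sigma(z)|$
and $y=e^{i\theta'}\sigma(z')/|\sigma(z')|$, set
\begin{equation}
\label{eqn:rho}
\rho(x,y)=1-e^{i(\theta-\theta')}\,\frac{a(z,z')}{\sqrt{a(z)\,a(z')}} .
\end{equation}
Near the diagonal of $X\times X$, the function $\rho$ is smooth, satisfies
$\Re\rho\ge0$, and vanishes exactly on the diagonal.

\begin{thm}[Boutet de Monvel and Sj\"ostrand]
\label{thm:bs}
The kernel $\Pi$ is smooth off the diagonal. There are smooth functions $F$ and
$K$ on a neighborhood of the diagonal, with $F(x,x)=\dd!/\pi^{\dd}$, such that
for $x\ne y$ in this neighborhood
$$
\Pi=F\,\rho^{-\dd-1}+K\log\rho ,
$$
where $\log$ is the principal branch.
\end{thm}

This is \cite[Theorem 1.5 and Corollary 1.7]{bs}; for circle bundles and the
normalization see \cite{z}, \cite{sz}. It is the result of integrating in $t$
the familiar parametrix $\int_0^\infty e^{it\psi}s\,dt$, in which
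$\psi=i\rho$ and $s$ has leading term $\pi^{-\dd}t^{\dd}$ on the diagonal.

The kernel of $U_H(\tau)$ is $\Pi(\phi^X_{-\tau}(x),y)$. Let $\Omega_\chi$ be
the open set of pairs $(x,y)$ such that $\phi^X_{-\tau}(x)\ne y$ for all
$\tau\in\mathrm{supp}(\chi)$. On $\Omega_\chi$ we then have
\begin{equation}
\label{eqn:fourier}
S_\lambda(x,y)=\int e^{-i\lambda\tau}\,\chi(\tau)\,
\Pi\big(\phi^X_{-\tau}(x),y\big)\,d\tau ,
\end{equation}
with a smooth integrand. Integrating by parts,
\begin{equation}
\label{eqn:rapid}
S_\lambda=O\left(|\lambda|^{-\infty}\right)
\quad\text{uniformly on compact subsets of }\Omega_\chi .
\end{equation}

Of the Heisenberg charts of \cite[\S 1.2]{sz} we use two properties.
\begin{itemize}
\item[(H1)] The circle acts by translation in $\theta$, and $\bv$ is a
coordinate system on $M$ that identifies $T_{m_0}M$ unitarily with
$\mathbb{C}^{\dd}$.
\item[(H2)] $\alpha=d\theta+\beta$, where
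$\beta=\Im(\overline{\bv}\cdot d\bv)+O(\|\bv\|^2)$ is a 1-form in $\bv$.
\end{itemize}

\begin{lem}
\label{lem:charts}
Two charts centered at $x_0$ that satisfy (H1) and (H2) are related by a map
$(\theta,\bv)\mapsto\big(\theta+O(\|\bv\|^3),\,T\bv+O(\|\bv\|^2)\big)$ with $T$
unitary.
\end{lem}

\begin{proof}
By (H1) the map is $(\theta+\vartheta(\bv),g(\bv))$, with $\vartheta(0)=0$ and
$g(\bv)=T\bv+O(\|\bv\|^2)$ for a unitary $T$. Comparing the two expressions of
$\alpha$ gives $d\vartheta=\beta-g^*\beta'$. This is $O(\|\bv\|^2)$, because
$T$ preserves $\Im(\overline{\bv}\cdot d\bv)$.
\end{proof}

In a Heisenberg chart one has (cf.\ \cite[\S 3]{sz})
\begin{equation}
\label{eqn:rho-taylor}
\rho\big(x_0+(\theta,\bv'),\,x_0+\bv\big)=-i\theta-\psi_2(\bv',\bv)
+O\left(\big(|\theta|+\|\bv'\|^2+\|\bv\|^2\big)^{3/2}\right).
\end{equation}
Indeed, holomorphic coordinates and a frame with
$a(z)=1+\|z\|^2+O(\|z\|^3)$ define a Heisenberg chart. In it
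$a(z,z')=1+z\cdot\overline{z'}$ up to third order terms, and
(\ref{eqn:rho-taylor}) follows from (\ref{eqn:rho}). Lemma \ref{lem:charts}
carries the formula over to every other Heisenberg chart.

Finally, the fixed locus of an isometry of a compact manifold is a finite
disjoint union of compact submanifolds, whose tangent spaces consist of the
vectors fixed by the differential. At $x_0\in X_{\tau_0}$, the differential of
$\phi^X_{-\tau_0}$ fixes $\partial_\theta$ and acts as $L$ on horizontal
vectors. So the normal space to $X_{\tau_0}$ is the horizontal lift of
$N_{m_0}$. By the inverse function theorem, for every small $\delta>0$ the
points $x_0+\bv$, with $x_0\in X_{\tau_0}$, $\bv\in N_{m_0}$ and
$\|\bv\|<\delta$, fill a neighborhood of $X_{\tau_0}$.

\section{Proof of Theorem \ref{thm:main}.}

If $\mathrm{supp}(\chi)$ contains no period, then $\Omega_\chi$ contains the
diagonal. By (\ref{eqn:spectral}) and (\ref{eqn:fourier}) with $\lambda=0$,
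$$
\Big\langle\sum_je^{i\lambda_j\tau},\chi\Big\rangle
=\int\chi(\tau)\left[\int_X\Pi\big(\phi^X_{-\tau}(x),x\big)\,d\mu_X(x)\right]d\tau .
$$
The bracket is smooth outside $\mathrm{Per}_X(f)$, which proves the assertion
on the singular support. For $\lambda<0$ and every $n>\dd+1$,
(\ref{eqn:lower}), (\ref{eqn:spectral}) and the Cauchy--Schwarz inequality give
$$
|S_\lambda(x,y)|\le C_n\sum_{k\ge0}(1+k)^{\dd}\,(1+|\lambda|+k)^{-n}
=O\left(|\lambda|^{\dd+1-n}\right).
$$
This is statement 1.

We turn to statements 3 and 4. Let $\lambda\ge1$, fix $x_0\in X_{\tau_0}$ and
put $f_0=f(m_0)$. All the data below depend smoothly on $x_0$, which ranges
over finitely many compact sets, so all estimates are uniform in $x_0$.

Let $P$ be the orthogonal projector of $\mathbb{C}^{\dd}$ onto $N_{m_0}$. We
shall expand $S_\lambda(x_0+P\bv,\,x_0+\bv)$ for all small
$\bv\in\mathbb{C}^{\dd}$; the Theorem concerns $\bv\in N_{m_0}$. The extra
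freedom allows us to work with $\bv\ne0$ and reach $\bv=0$ by continuity, even
when $N_{m_0}=0$. Set
$$
q(\bv)=-\psi_2(LP\bv,\bv),\qquad w=q(\bv)-if_0s\qquad(s\in\mathbb{R}).
$$
The map $LP-I$ equals $L-I$ on $N_{m_0}$ and $-I$ on its orthocomplement, so it
is invertible. Hence the quadratic form $q$ satisfies, for some $c>0$,
\begin{equation}
\label{eqn:size}
\Re q(\bv)=\tfrac12\|(LP-I)\bv\|^2\ge c\,\|\bv\|^2,
\qquad\text{and so}\qquad |w|\asymp|s|+\|\bv\|^2 .
\end{equation}
For small $s$ and $\bv$, let
$$
R(s,\bv)=\rho\big(\phi^X_{-\tau_0-s}(x_0+P\bv),\,x_0+\bv\big).
$$

\begin{lem}
\label{lem:R}
$R=w+E$, where $E$ is smooth and
$E=O(\|\bv\|^3+|s|\,\|\bv\|+s^2)=O(|w|^{3/2})$.
\end{lem}

\begin{proof}
Composing the chart at $x_0$ with $\phi^X_{-\tau_0}$ gives another chart
satisfying (H1) and (H2). By Lemma \ref{lem:charts},
$$
\phi^X_{-\tau_0}(x_0+P\bv)=x_0+\big(O(\|\bv\|^3),\,LP\bv+O(\|\bv\|^2)\big),
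$$
and (\ref{eqn:rho-taylor}) gives $R(0,\bv)=q(\bv)+O(\|\bv\|^3)$. Again by
(\ref{eqn:rho-taylor}), the differential of $\rho(\cdot,x_0)$ at $x_0$ is
$-i\alpha$. Thus $\partial_sR(0,0)=i\alpha(\widetilde{\upsilon}_f)=-if_0$. Now
apply Taylor's formula in $s$.
\end{proof}

Choose $\delta>0$ so that, for $|s|,\|\bv\|\le\delta$, the arguments of $\rho$
stay in the neighborhood of Theorem \ref{thm:bs} and $|E|\le|w|/2$. By
(\ref{eqn:rapid}), a part of $\chi$ that vanishes near $\tau_0$ contributes
$O(\lambda^{-\infty})$ on the whole diagonal. We may therefore assume that
$\chi$ is supported in $(\tau_0-\delta,\tau_0+\delta)$.

Let $0<\|\bv\|\le\delta$. Then $R\ne0$ for $|s|\le\delta$, so
(\ref{eqn:fourier}) and Theorem \ref{thm:bs} apply:
$$
\mathcal{I}(\lambda,\bv):=e^{i\lambda\tau_0}S_\lambda(x_0+P\bv,\,x_0+\bv)
=\int_{-\delta}^{\delta}e^{-i\lambda s}\left(F_0\,R^{-\dd-1}+K_0\log R\right)ds .
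$$
Here $F_0$ and $K_0$ are $\chi(\tau_0+s)$ times $F$ and $K$, evaluated at the
same pair of points as $\rho$. They are smooth in $(s,\bv)$, also at $\bv=0$,
and vanish near $s=\pm\delta$. We evaluate this integral in three steps, in
which $O(1)$ means bounded independently of $s$, $\bv$ and $\lambda$.

\medskip
\noindent\textit{Step 1: integration by parts.}
For $n\ge0$, the $n$-th derivative in $s$ of $F_0R^{-\dd-1}+K_0\log R$ is
$F_nR^{-\dd-1-n}+K_n\log R$, where $K_n=\partial_s^nK_0$ and the smooth
functions $F_n$ are given by
$$
F_{n+1}=R\,\partial_sF_n-(\dd+1+n)\,F_n\,\partial_sR+K_n\,R^{\dd+1+n}\,\partial_sR .
$$
At the origin $R=0$ and $\partial_sR=-if_0$, whence
\begin{equation}
\label{eqn:leading}
F_n(0,0)=(if_0)^n\,(\dd+n)!\;\pi^{-\dd}\,\chi(\tau_0).
\end{equation}
Fix $n$ and put $p=\dd+1+n$. Since $|R|$ is bounded and at least a constant
times $|s|$, we have $\int_{-\delta}^\delta|\log R|\,ds=O(1)$. Integrating by
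parts $n$ times therefore gives
\begin{equation}
\label{eqn:step1}
(i\lambda)^n\,\mathcal{I}(\lambda,\bv)
=\int_{-\delta}^{\delta}e^{-i\lambda s}\,F_n\,R^{-p}\,ds+O(1).
\end{equation}
So it suffices to know $F_nR^{-p}$ up to a bounded function.

\medskip
\noindent\textit{Step 2: Taylor's formula.}
We have $|E/w|\le1/2$ and $E/w=O(|w|^{1/2})$. The binomial expansion of
$R^{-p}=w^{-p}(1+E/w)^{-p}$ then yields
$$
F_n\,R^{-p}=\sum_{l=0}^{2p-1}\binom{-p}{l}\,\frac{F_nE^l}{w^{p+l}}+O(1).
$$
Replace $F_nE^l$ by its Taylor polynomial in $(s,\bv)$ of degree $2(p+l)-1$.
As $|s|+\|\bv\|=O(|w|^{1/2})$, the $l$-th term changes by $O(1)$. Then
substitute $s=i(w-q(\bv))/f_0$. The result is a finite linear combination of
monomials $\bv^\gamma w^{-k}$, where $k\in\mathbb{Z}$ and $\gamma$ is a
multi-index for the real coordinates of $\bv$.

Give weight $1$ to these coordinates and weight $2$ to $s$ and $w$. The
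substitution preserves weights. By Lemma \ref{lem:R}, the Taylor series of $E$
starts in weight at least $3$. Hence the monomials from the $l$-th term have
weight $|\gamma|-2k\ge l-2p$, and the only term of weight $-2p$ is
$F_n(0,0)\,w^{-p}$. Monomials of nonnegative weight are $O(1)$, by
(\ref{eqn:size}). We are left with a finite sum
\begin{equation}
\label{eqn:step2}
F_n\,R^{-p}=\sum_{j=0}^{2p-1}\ \sum_{|\gamma|-2k=j-2p}
c_{\gamma k}\,\bv^\gamma\,w^{-k}+O(1),
\end{equation}
in which $k\ge1$ throughout and the $c_{\gamma k}$ are smooth in $x_0$.

\medskip
\noindent\textit{Step 3: the residue.}
For $k\ge1$, the function $s\mapsto w^{-k}$ has a single pole, at
$s=-iq(\bv)/f_0$, which lies in the lower half plane. By Jordan's lemma,
\begin{equation}
\label{eqn:step3}
\int_{-\infty}^{+\infty}e^{-i\lambda s}\,w^{-k}\,ds
=\frac{2\pi\,\lambda^{k-1}}{(k-1)!\,f_0^{k}}\;e^{-\lambda q(\bv)/f_0}.
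\end{equation}
The range $|s|\ge\delta$ contributes $O(1)$ to this integral, by
(\ref{eqn:size}) and one integration by parts.

\medskip
Now insert (\ref{eqn:step2}) in (\ref{eqn:step1}), use (\ref{eqn:step3}), divide
by $(i\lambda)^n$ and set $\bv=\bu/\sqrt\lambda$. A monomial of weight $j-2p$
produces the power $\lambda^{k-1-n-|\gamma|/2}=\lambda^{\dd-j/2}$. Therefore
\begin{equation}
\label{eqn:result}
\mathcal{I}\left(\lambda,\frac{\bu}{\sqrt\lambda}\right)
=\lambda^{\dd}\,e^{-q(\bu)/f_0}\sum_{j=0}^{2p-1}\lambda^{-j/2}\,Q_j(\bu)
+O\left(\lambda^{-n}\right),
\end{equation}
where
$$
Q_j(\bu)=\frac{2\pi}{i^n}\sum_{|\gamma|-2k=j-2p}
\frac{c_{\gamma k}}{(k-1)!\,f_0^k}\;\bu^\gamma .
$$
This holds uniformly for $0<\|\bu\|\le\delta\sqrt\lambda$, and by continuity
for $\bu=0$ as well. In $Q_j$ we have $|\gamma|\equiv j\pmod 2$, so $Q_j$ has
parity $(-1)^j$. By (\ref{eqn:leading}),
$$
Q_0=\frac{2\pi\,F_n(0,0)}{i^n\,(p-1)!\,f_0^{p}}
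=\frac{2\pi\,\chi(\tau_0)}{\pi^{\dd}\,f_0^{\dd+1}} .
$$

Given $J$, take $n>J$. By (\ref{eqn:size}), each $Q_j\,e^{-q/f_0}$ is bounded on
$\mathbb{C}^{\dd}$. Hence the terms of (\ref{eqn:result}) with $j>J$, and the
error, are $O(\lambda^{\dd-(J+1)/2})$. By uniqueness of asymptotic expansions
at fixed $\bu$, the polynomials $Q_0,\dots,Q_J$ do not depend on $n>J$. For
$\bu\in N_{m_0}$ we have $P\bu=\bu$ and $-q(\bu)=\psi_2(L\bu,\bu)$. This proves
(\ref{eqn:main}), with $G_j=\pi^{\dd}f_0^{\dd+1}Q_j/2\pi$. Statement 4 follows
by adding and subtracting (\ref{eqn:main}) at $\bu$ and $-\bu$, since the
exponential is even.

It remains to prove statement 2, for which we return to the original $\chi$. If
$x\notin X_{\tau_0}$, then $(x,x)\in\Omega_\chi$. So (\ref{eqn:rapid}) applies
outside any fixed neighborhood of $X_{\tau_0}$. By the end of \S 2, we may thus
assume that $x=x_0+\bu/\sqrt\lambda$, with $\bu\in N_{m_0}$ and
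$\|\bu\|\le\delta\sqrt\lambda$. If
$\mathrm{dist}_X(x,X_{\tau_0})\ge C\lambda^{\eta-1/2}$, then
$\|\bu\|\ge C'\lambda^{\eta}$ for some $C'>0$. By (\ref{eqn:size}), every term
of the sum in (\ref{eqn:main}) then contributes $O(\lambda^{-\infty})$. Since
$J$ is arbitrary, $S_\lambda(x,x)=O(\lambda^{-\infty})$.
\hfill$\square$

\section{Proof of Corollary \ref{cor:global}.}

The case $\lambda\to-\infty$ follows from statement 1. By (\ref{eqn:spectral}),
$S_\lambda(x,x)$ descends to a function on $M$, whose integral against $dV_M$
is the trace. As $\lambda\to+\infty$, statement 2 reduces the integral to small
disjoint tubular neighborhoods of the $M_l$.

Use Heisenberg charts lying over geodesic normal coordinates, so that
$\pi(x_0+\bv)=\exp_{m_0}(\bv)$. On the tube around $M_l$, write
$dV_M=\mathcal{J}(m_0,\bv)\,d\bv\,dV_{M_l}(m_0)$, with $\bv\in N_{m_0}$ and
$\mathcal{J}(m_0,0)=1$. Put $\bv=\bu/\sqrt\lambda$, insert (\ref{eqn:main}) and
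expand $\mathcal{J}$ by Taylor's formula. The remainder in (\ref{eqn:main}) is
uniform on the tube and of arbitrarily high order, so we may integrate term by
term. The integrals in $\bu$ may be extended to all of $N_{m_0}$ with an
exponentially small error.

The coefficient of $\lambda^{\dd_l-j/2}$ is then the integral of an even
Gaussian times a polynomial of parity $(-1)^j$, and it vanishes for odd $j$.
For the leading term, diagonalize $L$ on $N_{m_0}$, with eigenvalues
$\ell_r\ne1$ of modulus one. Then $\psi_2(L\bu,\bu)=-\sum_r(1-\ell_r)|u_r|^2$,
and
$$
\int_{N_{m_0}}e^{\psi_2(L\bu,\bu)/f(m_0)}\,d\bu
=\prod_r\frac{\pi f(m_0)}{1-\ell_r}
=\frac{\big(\pi f(m_0)\big)^{\dd-\dd_l}}{c_l}.
$$
Integrating over $M_l$ and summing over $l$ gives the stated expansion.
\hfill$\square$

\end{document}
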